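\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Multilinear polynomials on triangular matrices]{Multilinear polynomials on triangular matrices over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fagundes--de~Mello conjecture predicts that the values of a multilinear polynomial on the upper triangular $n\times n$ matrices over a field $K$ form a vector space. It is known when $K$ is infinite or has at least about $n^2/2$ elements. We prove it for all fields with at least $n-1$ elements. For polynomials that do not vanish on the triangular $2\times 2$ matrices we prove it for all $n$ and all $K\neq\Ftwo$. With no restriction on $K$, $n$ or the polynomial, we show that every element of the span of the values is a sum of two values.
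\end{abstract}

\maketitle

\section{Introduction}

A question of I.~V.~L'vov \cite[Problem 1.98]{dniester}, also attributed to I.~Kaplansky, asks whether the values of a multilinear noncommutative polynomial on a full matrix algebra form a vector space. A.~Kanel-Belov, S.~Malev and L.~Rowen \cite{kmr} answered it for $2\times2$ matrices over quadratically closed fields; see \cite{survey} for a survey. P.~Fagundes and T.~C.~de~Mello \cite{fm} proposed the following counterpart for the algebra $T_n=T_n(K)$ of upper triangular matrices.

\begin{conjecture*}[Fagundes--de~Mello]
Let $K$ be a field and let $f\in K\langle x_1,\dots,x_m\rangle$ be multilinear. For every $n$ the set $f(T_n)$ of values of $f$ on $T_n$ is a vector space.
\end{conjecture*}

For infinite fields this was proved by I.~Gargate and de~Mello \cite{gm} and by Y.~Luo and Y.~Wang \cite{lw}. The latter paper also covers finite fields whose size exceeds a bound of about $n^2/2$. These authors identify the image as $J^r$, where $J$ is the ideal of strictly upper triangular matrices and $r$ is the \emph{order} of $f$, recalled in Section~\ref{sec:order}. Graded versions are due to Fagundes and P.~Koshlukov \cite{fk}. What remains is the case of a finite field that is small compared with $n$. To our knowledge the quadratic bound is the best general one available.

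We lower this bound to $|K|\geq n-r+1$ (Theorem~\ref{thm:band}). For $r\leq1$ we remove the dependence on $n$: every field other than $\Ftwo$ will do (Theorem~\ref{thm:one}). Together these results give the conjecture whenever $|K|\geq n-1$. We also prove that $f(T_n)+f(T_n)=J^r$ over every field (Corollary~\ref{cor:waring}).

The method is to fix all arguments of $f$ but one, which leaves a triangular linear system. Its roughly $n^2/2$ pivots are polynomials in the fixed entries, and they must all be made non-zero. They arise from a single polynomial by renaming the variables monotonically. Their leading monomials therefore overlap very little, and the Combinatorial Nullstellensatz applies over a field of linear size. For order one we choose the fixed arguments with period two, so that only four different pivots occur. A telescoping identity then tells us which argument to leave free.

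We do not settle the conjecture in full. The cases left open are listed in Remark~\ref{rem:open}.

\section{The order of a polynomial}\label{sec:order}

The material of this section is standard, cf.\ \cite{gm,lw}. We include the proofs because we need them over arbitrary fields. Fix a non-zero multilinear polynomial
\[
 f=\sum_{\sigma\in S_m}\lambda_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(m)},\qquad \lambda_\sigma\in K.
\]
We write $E_{ab}$ for the matrix units and put $N=\sum_{c=2}^nE_{c-1,c}$. The \emph{$d$-th diagonal} of a matrix consists of its entries in the positions $(a,a+d)$. Thus $J^r$ is the set of triangular matrices whose diagonals $0,\dots,r-1$ vanish, and $J^0=T_n$.

Let $s\geq0$ and let $\bj=(j_1,\dots,j_s)$ be a sequence of distinct elements of $\{1,\dots,m\}$. Take vectors $t_h=(t_{h,1},\dots,t_{h,m})$ of commuting variables, for $0\leq h\leq s$. We define a polynomial $P_\bj(t_0,\dots,t_s)$ as follows. Discard the monomials of $f$ in which $x_{j_1},\dots,x_{j_s}$ do not occur in this order. Each remaining monomial has the form
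\[
 w_0\,x_{j_1}\,w_1\cdots x_{j_s}\,w_s .
\]
Delete $x_{j_1},\dots,x_{j_s}$, replace each letter $x_i$ of $w_h$ by $t_{h,i}$, and add up the results with their coefficients $\lambda_\sigma$. Every monomial of $P_\bj$ contains exactly one of $t_{0,i},\dots,t_{s,i}$, to the first power, if $i\notin\bj$. It contains none of them if $i\in\bj$.

For $A_1,\dots,A_m\in T_n$ put $\delta_c=((A_1)_{cc},\dots,(A_m)_{cc})\in K^m$. Multiply out the matrix products and record which factors contribute an entry off the main diagonal. This gives
\begin{equation}\label{eq:chains}
 f(A_1,\dots,A_m)_{ab}
 =\sum_{s\geq0}\ \sum_{a=c_0<\dots<c_s=b}\ \sum_{\bj}
 P_\bj(\delta_{c_0},\dots,\delta_{c_s})\prod_{h=1}^s(A_{j_h})_{c_{h-1}c_h},
\end{equation}
where $\bj$ runs through the sequences of length $s$.

The \emph{order} of $f$ is the least $r$ such that $P_\bj\neq0$ for some $\bj$ of length $r$. It exists, since the $P_\bj$ with $\bj$ of length $m$ are the coefficients of $f$.

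\begin{lemma}\label{lem:order}
Let $f$ have order $r$. Then $f(T_n)\subseteq J^r$, and $f$ vanishes on $T_n$ if and only if $n\leq r$. If $r=0$, then $f(T_n)=T_n$.
\end{lemma}

\begin{proof}
Only the terms with $s\geq r$ contribute to \eqref{eq:chains}. Hence $f(T_n)\subseteq J^r$, and this is zero for $n\leq r$.

Let $n>r$ and choose $\bj$ of length $r$ with $P_\bj\neq0$. This polynomial has degree at most one in each variable, so it takes a non-zero value over $K$. Put $A_{j_h}=E_{h,h+1}$ and let the other $A_i$ be diagonal. The $(1,r+1)$ entry of the value is $P_\bj(\delta_1,\dots,\delta_{r+1})$, which can thus be made non-zero.

Finally, $r=0$ means $\sum_\sigma\lambda_\sigma\neq0$, and $f(X,1,\dots,1)=(\sum_\sigma\lambda_\sigma)X$.
\end{proof}

\section{Auxiliary results: Non-vanishing and linear systems}

The first ingredient is a well known form of N.~Alon's Combinatorial Nullstellensatz \cite{alon}.

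\begin{lemma}\label{lem:cn}
Let $F$ be a non-zero commutative polynomial over $K$. Suppose that, for some lexicographic order, all exponents in the leading monomial of $F$ are smaller than $|K|$. Then $F$ takes a non-zero value over $K$.
\end{lemma}

\begin{proof}
We may assume that $q=|K|$ is finite. Replace $v^q$ by $v$, for any variable $v$, as long as this is possible. This preserves the function defined by $F$. It lowers each monomial to which it is applied, and it is never applied to the leading monomial. We end with a non-zero polynomial of degree less than $q$ in each variable, and such a polynomial defines a non-zero function.
\end{proof}

The linear systems that we shall meet have the following shape.

\begin{lemma}\label{lem:linear}
Let $\ell\geq0$ and $D\subseteq\{\ell,\dots,n-1\}$. Consider equations
\[
 \sum_{k=0}^{\ell}p^{(k)}_{ab}\,X_{a+k,\;b-\ell+k}=Z_{ab}
 \qquad(1\leq a\leq b\leq n,\ \ b-a\in D)
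\]
over $K$, in which all pivots $p^{(0)}_{ab}$ are non-zero. For any right hand sides there is a solution $X\in T_n$ supported on the diagonals $d-\ell$ with $d\in D$.
\end{lemma}

\begin{proof}
The equations with $b-a=d$ involve only the unknowns $\xi_a=X_{a,a+d-\ell}$, so each $d$ can be treated separately. Put $\xi_a=0$ for $a>n-d$. The equation for $(a,a+d)$ determines $\xi_a$ from $\xi_{a+1},\dots,\xi_{a+\ell}$. Solve successively for $a=n-d,\dots,1$.
\end{proof}

We also need one fact about conjugacy.

\begin{lemma}\label{lem:conj}
Let $1\leq r<n$. If $B\in J^r$ has no zero on its $r$-th diagonal, then $B=gN^rg^{-1}$ for an invertible $g\in T_n$.
\end{lemma}

\begin{proof}
Let $V_c$ be the span of the standard basis vectors $e_1,\dots,e_c$. The matrix $B$ kills $V_r$ and maps $V_{c+r}\setminus V_{c+r-1}$ into $V_c\setminus V_{c-1}$. Put $w_c=e_c$ for $c>n-r$, and recursively $w_c=Bw_{c+r}$ for $c\leq n-r$. Then $w_c\in V_c\setminus V_{c-1}$ for all $c$. So the matrix $g$ with columns $w_1,\dots,w_n$ is triangular and invertible, and $Bg=gN^r$.
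\end{proof}

\section{The image over small fields}

We first show that over a field with $q$ elements the lowest $q-1$ diagonals permitted by Lemma~\ref{lem:order} can be prescribed freely.

\begin{theorem}\label{thm:band}
Let $f$ have order $r$, and let $e$ be an integer with $1\leq e<|K|$. Then
\[
 f(T_n)+J^{r+e}=J^r
\]
for every $n$. In particular $f(T_n)=J^r$ if $|K|\geq n-r+1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:order} we may assume $1\leq r<n$. The second assertion is then the case $e=n-r$ of the first. After renumbering the variables we have $P_{(1,\dots,r)}\neq0$.

\medskip
\noindent\emph{\textbf{Step 1:} Reduction to a linear system.}
Let $v_c=(v_{c,1},\dots,v_{c,m})$, for $1\leq c\leq n$, be vectors of parameters to be chosen later. Substitute $A_1=X\in J$ and
\[
 A_i=\sum_{c=2}^nv_{c,i}E_{c-1,c}\quad(2\leq i\leq r),\qquad
 A_i=\sum_{c=1}^nv_{c,i}E_{cc}\quad(r<i\leq m).
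\]
The matrices $A_1,\dots,A_r$ have zero main diagonal and the others are diagonal. Hence only the permutations $\bj$ of $(1,\dots,r)$ contribute to \eqref{eq:chains}. Moreover $c_h=c_{h-1}+1$ in every contributing term, unless $j_h=1$. Sorting the terms by the position $k+1$ of the index $1$ in $\bj$, we obtain for $b-a\geq r$
\begin{equation}\label{eq:system}
 f(A_1,\dots,A_m)_{ab}=\sum_{k=0}^{r-1}p^{(k)}_{ab}\,X_{a+k,\;b-r+1+k},
\end{equation}
where the $p^{(k)}_{ab}$ are polynomials in the parameters. For $k=0$ the chain is $a<b-r+1<\dots<b$. Therefore
\begin{equation}\label{eq:pivot}
 p^{(0)}_{ab}=Q(v_a,v_{b-r+1},\dots,v_b),
\end{equation}
where
\[
 Q(t_0,\dots,t_r)=\sum_{(j_2,\dots,j_r)}P_{(1,j_2,\dots,j_r)}(t_0,\dots,t_r)\prod_{h=2}^rt_{h,j_h}
\]
and $(j_2,\dots,j_r)$ runs through the permutations of $(2,\dots,r)$. The polynomials $P_{(1,j_2,\dots,j_r)}$ involve no $t_{h,i}$ with $i\leq r$. So different summands have no monomial in common, and $Q\neq0$.

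\medskip
\noindent\emph{\textbf{Step 2:} The pivots with $r\leq b-a<r+e$ can be made non-zero simultaneously.}
Order the variables $t_{h,i}$, and likewise the $v_{c,i}$, by their first index and then by their second. Use the resulting lexicographic orders on monomials. The leading monomial of $Q$ has the form
\[
 \prod_{i=2}^mt_{h(i),i}\qquad\text{with } 0\leq h(i)\leq r .
\]
The renaming of variables in \eqref{eq:pivot} is strictly increasing. Hence the leading monomial of $p^{(0)}_{ab}$ is
\begin{equation}\label{eq:lead}
 \prod_{h(i)=0}v_{a,i}\ \prod_{h(i)>0}v_{b-r+h(i),\,i},
\end{equation}
with the same function $h$ for all pairs $(a,b)$.

Let $F$ be the product of the $p^{(0)}_{ab}$ with $r\leq b-a<r+e$. Fix a variable $v_{c,i}$ with $i\geq2$. If $h(i)=0$, it occurs in \eqref{eq:lead} only for $a=c$. If $h(i)>0$, it occurs only for $b=c+r-h(i)$. In either case at most $e$ of the pairs $(a,b)$ qualify. So all exponents in the leading monomial of $F$ are at most $e<|K|$. By Lemma~\ref{lem:cn} we can choose the parameters in $K$ with $F\neq0$.

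\medskip
Now let $Z\in J^r$. Apply Lemma~\ref{lem:linear} to \eqref{eq:system}, with $\ell=r-1$ and $D=\{d:r\leq d<\min(r+e,n)\}$. The solution $X$ lies in $J$, because $d-\ell\geq1$ for $d\in D$. The corresponding value of $f$ agrees with $Z$ modulo $J^{r+e}$.
\end{proof}

The case $e=1$ is available over every field, and it has the following consequence.

\begin{corollary}\label{cor:waring}
Let $K$ be any field and let $f$ have order $r$. Then
\[
 f(T_n)+f(T_n)=J^r
\]
for every $n$. If $r<n$, every matrix in $J^r$ with no zero on its $r$-th diagonal is itself a value of $f$.
\end{corollary}

\begin{proof}
Again we may assume $1\leq r<n$. By Theorem~\ref{thm:band} with $e=1$, some value has no zero on its $r$-th diagonal. The set $f(T_n)$ is stable under conjugation by the units of $T_n$, so Lemma~\ref{lem:conj} gives the second assertion.

For $Z\in J^r$, Theorem~\ref{thm:band} provides a value $C$ with $C\equiv Z-N^r$ modulo $J^{r+1}$. The $r$-th diagonal of $Z-C$ consists of ones. Hence $Z-C$ is a value too.
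\end{proof}

We turn to the polynomials of order at most one. By Lemma~\ref{lem:order} these are the ones that do not vanish on $T_2$. Call $f$ \emph{proper} if it becomes the zero polynomial whenever one of its variables is replaced by $1$. Multilinear Lie polynomials of degree at least two are examples.

\begin{theorem}\label{thm:one}
Let $f$ have order $r\leq1$. If $K\neq\Ftwo$, or if $f$ is proper, then $f(T_n)=J^r$ for every $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:order} we may assume $r=1$. This forces $m\geq2$. We write $s,t,u$ for vectors of $m$ commuting variables.

\medskip
\noindent\emph{\textbf{Step 1:} We may assume that}
\begin{equation}\label{eq:normal}
 P_{(m)}(s,t)=\gamma\prod_{k<m}(s_k-t_k),\qquad\gamma\in K^\times .
\end{equation}
If replacing some variable by $1$ gives a polynomial of order one, we pass to that polynomial, since its values are values of $f$. So we may assume that no such replacement gives order one. A proper $f$ already has this property and is left unchanged.

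Replacing $x_k$ by $1$ does not change the sum of the coefficients. The result is therefore zero or has order at least two. For $j\neq k$, its polynomial $P_{(j)}$ is obtained from that of $f$ by setting $s_k=t_k=1$, and it must vanish. As $P_{(j)}$ is a linear form in $(s_k,t_k)$, it is divisible by $s_k-t_k$. This holds for all $k\neq j$, so $P_{(j)}$ is a constant multiple of $\prod_{k\neq j}(s_k-t_k)$. The constant is non-zero for some $j$, and we renumber so that $j=m$.

\medskip
\noindent\emph{\textbf{Step 2:} Two identities.}
For $i<m$ put $U_i=P_{(i,m)}$. Consider a monomial $x_{i_1}\cdots x_{i_l}\,x_m\,w$, and let $w(u)$ be the product of the $u_k$ over the letters $x_k$ of $w$. This monomial contributes $s_{i_1}\cdots s_{i_l}\,w(u)$ to $P_{(m)}(s,u)$. It contributes
\[
 s_{i_1}\cdots s_{i_{h-1}}\,t_{i_{h+1}}\cdots t_{i_l}\,w(u)
\]
to $U_{i_h}(s,t,u)$, and nothing to the other $U_i$. It follows that $U_i(s,s,u)$ is the partial derivative of $P_{(m)}(s,u)$ with respect to $s_i$. By telescoping it also follows that
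\[
 \sum_{i<m}(s_i-t_i)\,U_i(s,t,u)=P_{(m)}(s,u)-P_{(m)}(t,u).
\]
Combined with \eqref{eq:normal}, these two facts give
\begin{align}
 U_i(s,s,t)&=\gamma\prod_{k<m,\ k\neq i}(s_k-t_k),\label{eq:first}\\
 \sum_{i<m}(s_i-t_i)\,U_i(s,t,s)&=-\gamma\prod_{k<m}(t_k-s_k).\label{eq:second}
\end{align}

\medskip
\noindent\emph{\textbf{Step 3:} There are $i<m$ and $\alpha,\beta\in K^m$ with}
\begin{equation}\label{eq:good}
 \alpha_k\neq\beta_k\ \text{ for all }k<m,\qquad
 U_i(\alpha,\beta,\alpha)\neq0,\qquad U_i(\beta,\alpha,\beta)\neq0 .
\end{equation}
Suppose first that $\operatorname{char}K\neq2$. Take $\alpha=(1,\dots,1)$ and $\beta=-\alpha$. By \eqref{eq:second} we have $U_i(\alpha,\beta,\alpha)\neq0$ for some $i$. Since $U_i$ is homogeneous, $U_i(\beta,\alpha,\beta)=\pm U_i(\alpha,\beta,\alpha)$.

Suppose next that $|K|\geq4$. By \eqref{eq:second} the polynomial $U_i(s,t,s)$ is non-zero for some $i$. Then
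\[
 U_i(s,t,s)\,U_i(t,s,t)\prod_{k<m}(s_k-t_k)
\]
is non-zero and has degree at most three in each variable. Lemma~\ref{lem:cn} yields $\alpha$ and $\beta$.

It remains to treat a proper $f$ over $\Ftwo$. Take $\alpha=(1,\dots,1)$ and $\beta=0$, and use \eqref{eq:second} to choose $i$ with $U_i(\alpha,\beta,\alpha)\neq0$. For $k\neq i,m$, the polynomial $U_i(s,t,u)$ is a linear form in $(s_k,t_k,u_k)$. It vanishes at $s_k=t_k=u_k=1$ because $f$ is proper. For $k=i,m$ it does not involve these variables. Hence $U_i$ is unchanged when $\alpha$ is added to all three arguments, and this turns $(\alpha,\beta,\alpha)$ into $(\beta,\alpha,\beta)$.

\medskip
\noindent\emph{\textbf{Step 4:} The substitution.}
With $i,\alpha,\beta$ as in \eqref{eq:good}, put $\tau_c=\alpha$ for odd $c$ and $\tau_c=\beta$ for even $c$. Substitute
\[
 A_i=X\in T_n,\qquad A_m=N,\qquad
 A_k=\diag(\tau_{1,k},\dots,\tau_{n,k})\quad(k\neq i,m).
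\]
A monomial in which $x_i$ precedes $x_m$ evaluates to $D_0XD_1ND_2$ with diagonal matrices $D_0,D_1,D_2$. For $a<b$ its $(a,b)$ entry is
\[
 (D_0)_{aa}\,X_{a,b-1}\,(D_1)_{b-1,b-1}\,(D_2)_{bb}.
\]
Any other monomial evaluates to a matrix $D_0ND_1XD_2$, whose $(a,b)$ entry is a multiple of $X_{a+1,b}$. Thus, for all $a<b$,
\[
 f(A_1,\dots,A_m)_{ab}=U_i(\tau_a,\tau_{b-1},\tau_b)\,X_{a,b-1}+p^{(1)}_{ab}\,X_{a+1,b}
\]
with constants $p^{(1)}_{ab}$. The pivot is one of
\[
 U_i(\alpha,\alpha,\beta),\quad U_i(\beta,\beta,\alpha),\quad
 U_i(\alpha,\beta,\alpha),\quad U_i(\beta,\alpha,\beta).
\]
All four are non-zero by \eqref{eq:first} and \eqref{eq:good}. Lemma~\ref{lem:linear}, with $\ell=1$ and $D=\{1,\dots,n-1\}$, shows that every element of $J$ is a value.
\end{proof}

\begin{corollary}
The Fagundes--de~Mello conjecture holds for $T_n(K)$ whenever $|K|\geq n-1$. More precisely, $f(T_n)=J^r$ for every $f$ of order $r$.
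\end{corollary}

\begin{proof}
For $r\geq2$ use Theorem~\ref{thm:band}, and for $r=0$ use Lemma~\ref{lem:order}. For $r=1$ use Theorem~\ref{thm:one} if $K\neq\Ftwo$, and Theorem~\ref{thm:band} if $n\leq2$.

This leaves $r=1$, $K=\Ftwo$ and $n=3$. Here every element of $J$ is conjugate in $T_3$ to one of $0$, $E_{12}$, $E_{23}$, $E_{13}$ and $N$. The matrix $N$ is a value by Corollary~\ref{cor:waring}. For $a<b$, the span of $E_{aa}$, $E_{ab}$ and $E_{bb}$ is an algebra isomorphic to $T_2$. So $E_{ab}$ is a value by the case $n=2$.
\end{proof}

\begin{remark}\label{rem:open}
Our results leave the conjecture open in two situations:
\begin{enumerate}
\item $f$ has order $r\geq2$ and $|K|\leq n-r$;
\item $f$ has order one and is not proper, $K=\Ftwo$ and $n\geq4$.
\end{enumerate}
In both, a matrix of $J^r$ that is not a value must have a zero on its $r$-th diagonal, by Corollary~\ref{cor:waring}. By Theorem~\ref{thm:band} it must also agree with some value modulo $J^{r+|K|-1}$.
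\end{remark}

\begin{thebibliography}{KMRY20}

\bibitem[Alo99]{alon}
N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem[Dni93]{dniester}
\emph{The Dniester Notebook: Unsolved problems in the theory of rings and modules}, fourth edition, Mathematics Institute, Russian Academy of Sciences, Siberian Branch, Novosibirsk, 1993.

\bibitem[FK23]{fk}
P.~Fagundes and P.~Koshlukov, \emph{Images of multilinear graded polynomials on upper triangular matrix algebras}, Canad. J. Math. \textbf{75} (2023).

\bibitem[FM19]{fm}
P.~S.~Fagundes and T.~C.~de~Mello, \emph{Images of multilinear polynomials of degree up to four on upper triangular matrices}, Oper. Matrices \textbf{13} (2019), 283--292.

\bibitem[GM22]{gm}
I.~G.~Gargate and T.~C.~de~Mello, \emph{Images of multilinear polynomials on $n\times n$ upper triangular matrices over infinite fields}, Israel J. Math. \textbf{252} (2022), 337--354.

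\bibitem[KMR12]{kmr}
A.~Kanel-Belov, S.~Malev and L.~Rowen, \emph{The images of non-commutative polynomials evaluated on $2\times2$ matrices}, Proc. Amer. Math. Soc. \textbf{140} (2012), 465--478.

\bibitem[KMRY20]{survey}
A.~Kanel-Belov, S.~Malev, L.~Rowen and R.~Yavich, \emph{Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov--Kaplansky conjecture}, SIGMA \textbf{16} (2020), arXiv:1909.07785.

\bibitem[LW22]{lw}
Y.~Luo and Y.~Wang, \emph{On Fagundes--Mello conjecture}, J. Algebra \textbf{592} (2022), 118--152.

\end{thebibliography}

\end{document}
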